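# Vanishing Ozsváth–Szabó invariants on Seifert manifolds: a sharp form of Massot's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massot proved that every Seifert manifold with base of genus at least three carries infinitely many universally tight, torsion-free contact structures with vanishing Ozsváth–Szabó invariant. We determine exactly which Seifert manifolds with oriented base have this property. To do so, we decide for every circle-invariant contact structure with a Legendrian fibre whether its invariant vanishes and, when its dividing set is essential, whether it has Giroux torsion.

## 1. Introduction

Contact structures are positive and cooriented. As in [M], Seifert manifolds and their bases are oriented. Let
$$V=M(g;e_0;r_1,\dots,r_n),\qquad r_i\in(0,1)\cap\mathbb Q,$$
be obtained from the circle bundle of Euler number $e_0$ over a genus $g$ surface by $-1/r_i$ surgeries on $n$ fibres. Its base orbifold is $B$ and its Euler number is $e=e_0+\sum r_i$. Singularity links have $e<0$.

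Call a contact structure $\xi$ **undetected** if it is universally tight, has no Giroux ($2\pi$-)torsion, and satisfies $c(\xi)=0$ in $\widehat{HF}(-V;\mathbb Z)$.

### Previous results

Massot [M] found infinitely many isotopy classes of undetected structures whenever $g\ge3$, and suggested that this might also hold for $g=2$. To my knowledge this has remained the best general result for Seifert manifolds.

Wendl [W] proved overlapping vanishing results in embedded contact homology, including twisted ones. They cover many invariant structures on $S^1\times\Sigma$ with a planar region, and examples on Seifert manifolds with $g\ge4$. Ghiggini [Gh] had found universally tight structures with $c=0$ for $(g,n)=(0,4)$, without excluding torsion. Baldwin and Etnyre [BE] found undetected structures on some hyperbolic manifolds.

In the other direction, non-vanishing criteria for $(g,n)=(0,3)$ appear in [Mk, CM1]. Separating half torsion obstructs neither non-vanishing [MV] nor Stein fillability [CM2].

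### New results

Call a function $a:\mathbb Z\to\mathbb Z$ with $a(0)=0$ **rising** if

- the first nonzero term of $a(1),a(2),\dots$, if any, is positive, and
- the first nonzero term of $a(-1),a(-2),\dots$, if any, is negative.

For a suborbifold $B'\subset B$ of genus $g'$ with connected boundary, put
$$s(B')=\sup_{k\ge1}\frac1k\Big(2g'-1-\sum_{i\in B'}\lfloor kr_i\rfloor\Big).$$
This equals $2g'-1$ if $g'\ge1$. For a disc with two cone points we write $s(r,r')$. This number lies in $[-1,0]$, and equals $-1$ exactly when $r+r'\ge1$.

**Theorem 1.** *$V$ carries infinitely many isotopy classes of undetected contact structures if and only if one of the following holds.*

*(a) $2g+n\ge5$.*

*(b) $(g,n)=(2,0)$ and $e_0\notin\{0,1\}$.*

*(c) $(g,n)=(1,2)$, and $e_0\neq0$ or $r_1+r_2\ge1$.*

*(d) $(g,n)=(0,4)$ and, for some ordering of the $r_i$, either $e_0\ge s(r_1,r_2)+s(r_3,r_4)$ or the function $ke_0+\lfloor kr_1\rfloor+\lfloor kr_2\rfloor+\lceil kr_3\rceil+\lceil kr_4\rceil$ is not rising. This is automatic unless $e_0\in\{-1,-2\}$.*

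*If none of these holds, and $V$ is not a flat manifold with $(g,n)=(0,3)$, then $V$ carries no undetected structure at all.*

*In case (a), if $(g,n)\ne(2,1),(3,0)$, the structures can be chosen to have vanishing invariant with all twisted coefficients. They are then not weakly fillable.*

So Massot's suggestion for genus two is true with exactly two exceptions. Case (a) also contains all Seifert homology spheres with at least five exceptional fibres. I do not claim that the twisted statement is sharp.

A **dividing set** is a nonempty multicurve $\Gamma\subset B$ that avoids the cone points and is the common boundary of two complementary subsurfaces $B_\pm$. Its **regions** are the components of $B_\pm$. It is **essential** if no component bounds a disc with at most one cone point. Two curves are **parallel** if they cobound an annulus without cone points.

Let $\xi_\Gamma$ be the $S^1$-invariant contact structure that is tangent to the fibres over $\Gamma$, and positively or negatively transverse to them over $B_\pm$. If $B_\pm$ are connected, of genera $g_\pm$, define
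$$a_\Gamma(k)=ke_0+\sum_{i\in B_+}\lfloor kr_i\rfloor+\sum_{i\in B_-}\lceil kr_i\rceil+2(g_--g_+)\epsilon_k,$$
where $\epsilon_k$ is $1$ for odd $k$ and $0$ for even $k$.

**Theorem 2.** *For any dividing set, $c(\xi_\Gamma)\neq0$ if and only if $B_+$ and $B_-$ are connected and $a_\Gamma$ is rising. This holds over $\mathbb Z$ and over $\mathbb F=\mathbb Z/2$.*

**Theorem 3.** *Let $\Gamma$ be essential. Then $\xi_\Gamma$ has no Giroux torsion if and only if one of the following holds.*

1. *No two components of $\Gamma$ are parallel.*
2. *$\Gamma$ consists of two parallel nonseparating curves, and $e_0\ge2g-2$.*
3. *$\Gamma$ consists of two parallel copies of a curve that separates $B$ into $B_1$ and $B_2$, and $e_0\ge s(B_1)+s(B_2)$.*

## 2. Background

We use convex surface theory and the classification of tight structures on solid and thickened tori [Gi1, Ho] freely. We also use the following results. Numbering in [M] refers to the December 2009 arXiv version.

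**(P1)** [M, Theorem 9], extending [Gi2]. If $\Gamma$ is essential, then $\xi_\Gamma$ is universally tight. Unless $V$ is a lens space (including $S^3$ and $S^1\times S^2$), every universally tight structure is isotopic to such a $\xi_\Gamma$ or to a structure transverse to the fibres.

**(P2)** [M, Theorem 9]. A structure that is transverse to the fibres off $\Gamma$, and has the fibres as characteristic foliation over $\Gamma$, is isotopic to $\xi_\Gamma$. If $\xi_\Gamma$ and $\xi_{\Gamma'}$ are universally tight and isotopic, then $\Gamma$ and $\Gamma'$ are isotopic.

**(P3)** [HKM2], [M, Lemma 18]. Suppose three dividing sets agree outside a disc, inside which they are the three rotations of three parallel arcs. Then their invariants satisfy a linear relation with unit coefficients. This *bypass relation* also holds with twisted coefficients.

**(P4)** [M, Theorem 16]. Let a dividing set on a compact surface $\Sigma$ meet every boundary component. If some region misses $\partial\Sigma\neq\emptyset$, then the invariant structure on $\Sigma\times S^1$ has zero sutured invariant over $\mathbb Z$.

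**(F1)** [HKM1, HKM2]. A contact manifold $M$ with convex boundary has a class $EH\in SFH(-M)$, which vanishes if that of a submanifold does. Let $M'\subset M$, and suppose every component of $M\setminus M'$ meets $\partial M$. A contact structure on $M\setminus M'$ then gives a gluing map $SFH(-M')\to SFH(-M)$. These maps preserve contact classes, act affinely on Spin$^c$ structures, and respect composition and disjoint union. Over $\mathbb Z$ we suppress their sign ambiguity.

**(F2)** [OS1, OS2, LS, GHV, GH]. The invariant is nonzero over $\mathbb F$ for Stein fillable structures, and zero for overtwisted ones. Legendrian surgery preserves non-vanishing. Giroux torsion forces $c=0$. Torsion along a separating torus also kills the twisted invariant, which is nonzero for weakly fillable structures.

**(F3)** Over $\mathbb F$, there is a surgery exact triangle [GW], and the gluing maps of a bypass triangle form an exact triangle (Honda; see [EVZ, §6] and [LeS]). Gluing maps commute with the maps of 2-handles attached inside the submanifold, and the map of a contact $(+1)$-surgery preserves $EH$ [J2, JZ].

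Call $(V,\Gamma)$ a **double** if $B_\pm$ are connected, $g_+=g_-$, $e=0$, and the cone points pair up as $r\in B_+$ and $1-r\in B_-$. In genus zero the next lemma is also in [CM2].

**Lemma 4.** *For a double, $\xi_\Gamma$ is Stein fillable.*

*Proof.* The manifold $V$ is the double of its part $W$ over $B_+$. Write $W=(F\times S^1)/\mathbb Z_N$, where $\mathbb Z_N$ acts holomorphically on a bordered Riemann surface $F$ and freely by rotations on $S^1$. Take an invariant strictly subharmonic function $\phi\le0$ on $F$ that vanishes regularly on $\partial F$. Then
$$\{\phi+u^2\le0\}/\mathbb Z_N,\qquad u+i\theta\in\mathbb C/i\mathbb Z,$$
is a Stein domain bounded by $V$. Its contact form is invariant, and vanishes on $\partial_\theta$ exactly where $u=0$. ∎

## 3. Three or more regions

**Lemma 5.** *(i) If $\Gamma$ is disconnected and some region is a disc with at most one cone point, then $\xi_\Gamma$ is overtwisted.*

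*(ii) If $\Gamma$ has two parallel components and at least one more component, then $\xi_\Gamma$ has Giroux torsion along the torus over the parallel ones.*

*Proof.* (i) Over the interior of the adjacent region, $\xi_\Gamma$ is a connection. Its curvature is an area form, with infinite area near every boundary point. Consider curves in that region parallel to the boundary of the disc. Their holonomy tends to one end of $\mathbb R$ as they approach the disc. It tends to the other end as a finger approaches another component of $\Gamma$. So the torus over one such curve is foliated by meridians, and these bound overtwisted discs.

(ii) Delete two adjacent parallel components, obtaining a dividing set $\Gamma_0$. Insert an invariant $2\pi$-layer into $\xi_{\Gamma_0}$ in their place. The result is $\xi_\Gamma$. ∎

**Proposition 6.** *If $\Gamma$ has at least three regions, then $c(\xi_\Gamma)=0$ over $\mathbb Z$. Suppose moreover that some region is planar, is bounded by separating curves, and is not the only region of its sign. Then the twisted invariant vanishes too.*

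*Proof.* Let $R$ be a region that is not the only one of its sign. Some region $R'$ is adjacent both to $R$, along a curve $\gamma$, and to a region $R''\ne R$. Take an arc with both ends on $\gamma$ that cuts $R$ into $R_1$ and $R_2$. Prolong one end across $R'$ to $\partial R''$, and apply (P3) in a neighbourhood of this arc. Up to units,
$$c(\xi_\Gamma)=c(\xi_{\Gamma_1})+c(\xi_{\Gamma_2}).\tag{1}$$
Here $R_i$ is a region of $\Gamma_i$, and the other half of $R$ has been joined to $R''$. In particular $R_i$ is not the only region of its sign.

For the first claim, choose $R$ so that removing it leaves the dual graph of $\Gamma$ connected. Then every neighbour of $R$ has a boundary curve outside $\partial R$.

If $R$ contains a cone point, take $R_2$ to be a disc containing only that cone point. The second term of (1) vanishes by Lemma 5(i). The set $\Gamma_1$ is $\Gamma$ with the cone point moved from $R$ to $R''$. So we may assume that $R$ has no cone points.

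Now enlarge $R$ by collars, and push a finger from each collar across a curve of $\Gamma\setminus\partial R$. This gives a subsurface to which (P4) applies, and (F1) gives $c(\xi_\Gamma)=0$.

For the second claim, let $R$ be the given planar region. Induct on the total number $h$ of its boundary curves and cone points. If $h\ge3$, choose the arc so that both $R_i$ have smaller $h$, and use (1). If $h\le2$, then $R$ is a disc with at most one cone point or an annulus with none. Lemma 5 and (F2) then apply. ∎

## 4. A calculus for sutured classes

In this section coefficients are in $\mathbb F$ or $\mathbb Q$. The latter means the integral theory tensored with $\mathbb Q$. The formalism is inspired by the immersed curves of Hanselman, Rasmussen and Watson, but does not use them.

### 4.1 Arrows

A **piece** is a Seifert manifold $M$ with one boundary torus, together with a boundary curve $\lambda_0$ that meets the fibre $f$ once. We allow an additional standard ball to be removed.

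The slope $m$ is that of $\lambda_m=\lambda_0+mf$. Orientations are chosen so that the filling $M(m)$ has Euler number $e(M)+m$, where $e(M)=e(M(0))$. Thus $\lambda_m=(e(M)+m)f$ in $H_1(M;\mathbb Q)$. Dividing slopes decrease as one moves outwards through $\partial M$.

Let $S_j$ be $SFH(-M)$ with two sutures of slope $j\in\mathbb Z\cup\{\infty\}$. The two basic slices from $j$ to $\infty$, and the tight solid torus with meridian $\lambda_m$, give gluing maps
$$\sigma_\pm:S_j\to S_\infty,\qquad \Phi_m:S_\infty\to\widehat{HF}(-M(m))\qquad(j,m\in\mathbb Z).$$
The two slices have relative Euler classes $\pm\lambda_{j+1}$. We label them so that, for homogeneous $z$,
$$\mathfrak s(\sigma_-z)=\mathfrak s(\sigma_+z)+\lambda_{j+1}.\tag{2}$$
Over $\mathbb F$, the bypass triangle $S_j\to S_\infty\to S_{j+1}\to S_j$ gives
$$2\operatorname{rank}(\sigma_\pm|_{S_j})=\dim S_\infty+\dim S_j-\dim S_{j+1}.\tag{3}$$

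Write $x\xrightarrow{w}y$ if $x=\sigma_+z$ and $y=\sigma_-z$ for some $z\in S_{-1-w}$. The class $z$ need not be a contact class.

**Lemma 7.** *Let $x\xrightarrow{w}y$. If $w+m=0$, then $\Phi_mx=\Phi_my$. If $w+m<0$, then $\Phi_mx=\Phi_my=0$.*

*Proof.* The composite $\Phi_m\sigma_\pm$ is the gluing map of a solid torus with meridian $m$ and boundary slope $j=-1-w$.

If $j=m-1$, then for either sign this is the standard neighbourhood of a Legendrian knot, split along a neighbourhood of a stabilization. If $j\ge m$, it contains a torus of meridional slope and is overtwisted. Its gluing map then factors through tensoring with the zero class of a neighbourhood of an overtwisted disc. ∎

### 4.2 Weights add

Let $P$ be a pair of pants. Let $\zeta$ be the invariant structure on $P\times S^1$ whose dividing set consists of the three seams. Gluing $M_1$ and $M_2$ to two of the boundary tori gives a piece $M_1*M_2$. The gluing map of $\zeta$ gives a product $x_1*x_2$ on the groups $S_\infty$.

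**Lemma 8.** *If $x_i\xrightarrow{w_i}y_i$ for $i=1,2$, then $x_1*x_2\xrightarrow{w_1+w_2}y_1*y_2$.*

*Proof.* Consider contact structures $\nu$ on $P\times S^1$ that are tangent to the fibres with twisting $-1$. They are copies of the bundle of cooriented contact elements of $P$. They are classified by $H^1(P)$, or equivalently by their two inner boundary slopes $j_1,j_2\in\mathbb Z$.

We claim that the outer slope is $j_1+j_2+1$, and that for each sign
$$\nu\cup(\text{outer slice }\sigma_\pm)\ \cong\ (\text{two inner slices }\sigma_\pm)\cup\zeta\quad\text{rel boundary}.\tag{4}$$
(Compare [GS, Lemma 4.13].) The lemma follows by applying the gluing map of $\nu$ to $z_1\otimes z_2$.

A basic slice of given sign is unique rel boundary. It therefore absorbs translations of its boundary tori, and we may ignore these. After changing the trivialization we may also assume $j_1=j_2=-1$.

Work in the tight manifold $(\mathbb R^2\times\mathbb R/\mathbb Z,\ \ker(dy+x\,d\theta))$. On $\{x>0\}$ put $u=1/x-1$ and $\vartheta=\theta+y$, so that the structure is $\ker(d\vartheta+u\,dy)$. With $\pi\rho^2=1$, consider the map
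$$u=b+\rho\cos\varphi,\qquad y=t+\rho\sin\varphi,\qquad \vartheta=-b\rho\sin\varphi-\rho^2\int_0^\varphi\cos^2\psi\,d\psi .$$
It pulls the form back to
$$-\rho\sin\varphi\,db+(b+\rho\cos\varphi)\,dt,$$
which is contact for $|b|<\rho$. The map is injective on $\{b=0\}$, so it is an embedding for $t$ in a compact interval and $|b|$ small. The $\varphi$-circles are Legendrian, have twisting $-1$, and are isotopic to fibres.

Let $N_3$ be the union of these circles over a thin disc around a long segment of the $t$-axis. Let $N_1,N_2\subset N_3$ be the unions over small discs around the two ends of the segment. Then $N_3\setminus(N_1\cup N_2)$ is $\nu$, and all three slopes are $-1$.

Choose disjoint discs $D_1,D_2$ inside a large disc $D_3$ in the $(x,y)$-plane. We require that each meets $\{x=0\}$ in one arc, and that $N_i\subset D_i\times S^1$. Over $D_3\setminus(D_1\cup D_2)$ the structure is $\zeta$.

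Each $(D_i\times S^1)\setminus N_i$ is a basic slice. All three have the same sign, because the cores of the $N_i$ have the same rotation number. So both sides of (4) describe $(D_3\times S^1)\setminus(N_1\cup N_2)$.

Finally, choose the $D_i$ symmetric in $x$. The contactomorphism $(x,y,\theta)\mapsto(-x,y,-\theta)$ then gives (4) for the other sign. ∎

### 4.3 The kernel of filling

The next lemma is a form of a known description of the surgery triangle. Compare the bordered proof of that triangle by Lipshitz, Ozsváth and Thurston, and the instanton formulas of Li and Ye.

Let $M^\circ$ be $M$ minus a standard ball. Let $x\mapsto x^\circ$ be the gluing map of an invariant collar minus a ball.

**Lemma 9.** *Over $\mathbb F$ there is an exact triangle*
$$S_{m-1}\xrightarrow{G}S_\infty\xrightarrow{F}\widehat{HF}(-M(m))\to S_{m-1}.$$
*For a contact class $x$, we have $Fx=0$ if and only if $\Phi_mx=0$. In that case $x^\circ=\sigma_+z+\sigma_-z$ for some $z\in S_{m-1}(M^\circ)$.*

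*Proof.* Let $L$ be a Legendrian ruling curve of slope $m$ in an invariant collar of $\partial M$ with vertical dividing curves. Its contact framing is one less than its torus framing. Surgery with the contact framing is a Dehn twist along $\lambda_m$, and turns the sutures into those of slope $m-1$.

Contact $(+1)$-surgery on $L$ turns the collar into a connected sum of two solid tori with meridian $\lambda_m$. This sum is tight. Indeed, the collar embeds in $S^3$ with $L$ the unknot of $tb=-1$, and there the surgery gives the tight $S^1\times S^2$. So the surgered manifold is the contact connected sum of $M(m)$ and a standard solid torus. The first two assertions now follow from (F1) and (F3).

To identify $G$, apply the same construction to $T^2\times I$ with inner slope $m-1$. Let $\iota$ be the class of the $I$-invariant structure with slopes $(m-1,m-1)$.

The group with slopes $(m-1,\infty)$ is $\mathbb F^4$. It has one generator in each of the relative Chern classes $\pm\lambda_m$ and $\pm\lambda_{m-2}$. The first two generators are the classes $E_\pm$ of the basic slices [HKM1].

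The class $\iota$ has Chern class zero, and the surgery curve is homologous to $\lambda_m$. So every component of $G\iota$ has Chern class in $\mathbb Z\lambda_m$, and $G\iota=t_+E_++t_-E_-$. The classes $FE_\pm$ are equal and nonzero, since both come from the connected sum of two standard solid tori. As $FG=0$, we get $t_+=t_-=:t$.

Let $J$ be the gluing map that joins $M$ to $T^2\times I$ through an invariant layer minus a ball. The position of the ball is immaterial, since it can be slid along an arc that avoids the surgery curve. By (F1) and (F3),
$$(Gz)^\circ=GJ(z\otimes\iota)=J(z\otimes G\iota)=t(\sigma_++\sigma_-)z^\circ .$$
Exactness finishes the proof. ∎

### 4.4 Elementary pieces

We use the following pieces with invariant contact structures, each with an associated function $b$.

| Base | Dividing set | $b(k)$ |
|---|---|---|
| disc with cone point $r$ | one arc, cone point on the $+$ side | $\lfloor kr\rfloor$ |
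| disc with cone point $r$ | one arc, cone point on the $-$ side | $\lceil kr\rceil$ |
| punctured torus | boundary-parallel arc, handle on the $\pm$ side | $\mp2\epsilon_k$ |
| punctured torus (*neutral*) | essential arc and a parallel closed curve | $0$ |

The framings are chosen so that $e(M)=r$ over the discs and $e(M)=0$ over the tori. We allow $r=0$, meaning no cone point. Each piece embeds in a double, so its contact class is nonzero.

**Lemma 10.** *The contact class $x_0$ of an elementary piece extends to a sequence $(x_k)_{k\in\mathbb Z}$ with*
$$x_k\xrightarrow{\,b(k+1)-b(k)\,}x_{k+1}.$$
*Over $\mathbb F$, the sequence has period $q$ for a cone point $r=p/q$, and period $2$ for a non-neutral handle.*

*Proof.* Grade $S_\infty$ by half the relative Chern class, evaluated on a horizontal surface and divided by the degree of that surface. Call this grading $A$. By (2), a homogeneous arrow of weight $w$ changes $A$ by $e(M)-w$.

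A contact class with sides $R_\pm$ has $A=\frac12(\chi^{\rm orb}(R_+)-\chi^{\rm orb}(R_-))$. The opposite sign convention would exchange $B_+$ and $B_-$ throughout. That replaces $a_\Gamma(k)$ by $-a_\Gamma(-k)$, which does not affect the rising condition.

**Cone points.** By [J1, Proposition 9.1], the groups $S_\infty$ and $S_j$ are free of ranks $q$ and $|qj+p|$. They have rank one in each of a string of consecutive Spin$^c$ structures. Let $u_0,\dots,u_{q-1}$ generate $S_\infty$, in order of increasing $A$. The two contact classes have $A=\mp\frac{q-1}{2q}$, so they are $u_0$ and $u_{q-1}$.

By (3), the maps $\sigma_\pm$ are injective on $S_{-1}$ and surjective on $S_{-2}$. This holds over $\mathbb F$, and hence over $\mathbb Q$. With (2) it gives, up to nonzero scalars,
$$u_i\xrightarrow{0}u_{i+p}\quad(i+p<q),\qquad u_i\xrightarrow{1}u_{i+p-q}\quad(i+p\ge q).$$
Starting at $u_i$, the total weight after $k$ steps is $\lfloor(i+kp)/q\rfloor$. This equals $\lfloor kr\rfloor$ for $i=0$ and $\lceil kr\rceil$ for $i=q-1$.

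**Handles over $\mathbb F$.** Here $S_\infty=\Lambda_{-1}\oplus\Lambda_0\oplus\Lambda_1$, graded by $A$, with ranks $1,2,1$ [M, Proposition 14]. The positive and negative handles give generators $u_{-1}$ and $u_1$ of $\Lambda_{-1}$ and $\Lambda_1$. By Lemma 4,
$$\Phi_0(u_{-1}*u_1)\ne0.\tag{5}$$

The neutral dividing sets of slopes $0,1,\infty$ are bypass-related. So they give the three nonzero elements of $\Lambda_0$. Diffeomorphisms of the base permute these transitively. The map $\Phi_0$ is nonzero on each of them, by Lemma 4.

The piece is the exterior of the Borromean knot in $\#^2S^1\times S^2$. This knot has genus one, and has a Legendrian representative with $tb=1$ in the Stein fillable structure [Go]. Contact $(+1)$-surgery on it has nonzero invariant, by the argument of Lisca and Stipsicz. Namely, the preceding map in the surgery triangle comes from a cobordism containing a torus of square $1$, and such a map is zero [LS, §2].

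So the class $z\in S_1$ of the Legendrian exterior satisfies $\Phi_2\sigma_\pm z\ne0$. Comparing gradings,
$$u_{-1}\xrightarrow{-2}u_1,\qquad\Phi_2u_{\pm1}\neq0.\tag{6}$$

Put $I_j=\sigma_+(S_j)$. These are graded subspaces, and factoring basic slices shows that $I_{j+1}\subset I_j$. An orientation-reversing symmetry of the piece gives $\dim S_j=\dim S_{-j}$. By (3), therefore,
$$\dim I_j+\dim I_{-j-1}=4.$$

By Lemma 7, $\Phi_j$ kills $I_j$. Thus $I_0\cap\Lambda_0=0$, and then (6) gives $I_2=0$. Also $u_1\notin I_0$. Otherwise an arrow of weight $-3$ would leave $u_{-1}*u_1$, contradicting (5). Hence
$$I_0=I_1=\Lambda_{-1},\qquad \dim I_{-1}=\dim I_{-2}=3,\qquad I_{-3}=S_\infty .$$

So $I_{-1}$ meets $\Lambda_0$, and by symmetry contains it. The same argument applies to $\sigma_-$. Every element of $\Lambda_0$ is therefore the source of a weight $0$ arrow within $\Lambda_0$, and the target of one.

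Finally, $u_1\xrightarrow{2}y$ for some $y\in\Lambda_{-1}$. Lemmas 7 and 8 give $\Phi_0(u_{-1}*u_1)=\Phi_0(u_1*y)$. So $y=u_{-1}$ by (5).

**Handles over $\mathbb Q$.** The group $S_\infty$ is free over $\mathbb Z$. So it suffices to show that the arrows above come from reductions of integral classes. The arrow (6) comes from a contact class, which is integral.

Apply Lemma 9 with $m=0$. The map $F$ is injective on $\Lambda_0$, and $\dim\widehat{HF}(T^3)=6$. Hence $\dim_{\mathbb F}S_{-1}\le6$, and (3) gives $\dim_{\mathbb F}S_{-3}\le12$.

For $j\neq0$, the group $S_j$ is the knot Floer homology of the core of $M(j)$. That manifold has $b_1=2$ and $|j|$ torsion Spin$^c$ structures, each with $HF^\infty$ of rank $4$ [OS4]. So
$$\operatorname{rank}S_j\ge\operatorname{rank}\widehat{HF}(M(j))\ge4|j|.$$

By universal coefficients, every class of $S_{-3}$ lifts to $\mathbb Z$. Likewise the classes of $S_{-1}$ that lift have codimension at most one. Their image under $\sigma_\pm$ therefore meets $\Lambda_0$, and by symmetry contains it. ∎

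## 5. Proof of Theorem 2

By Proposition 6 we may assume that $B_\pm$ are connected. Write $a=a_\Gamma$.

Let $M$ be the $*$-product of the following elementary pieces: one for each cone point, $g_\pm$ handles of sign $\pm$, and $|\Gamma|-1$ neutral handles. Here $|\Gamma|$ is the number of components. Let $x$ be the product of their contact classes. By the classification of surfaces, $V=M(e_0)$ and $c(\xi_\Gamma)=\Phi_{e_0}x$.

### Vanishing over $\mathbb F$ and $\mathbb Q$

Lemmas 8 and 10 give arrows $x_k\xrightarrow{w_k}x_{k+1}$, with $x_0=x$ and
$$w_k+e_0=a(k+1)-a(k).$$
Suppose that $a(1)=\dots=a(k-1)=0$ and $a(k)<0$. Lemma 7 gives
$$\Phi_{e_0}x_0=\dots=\Phi_{e_0}x_{k-1}=0.$$
If the rising condition fails on the negative side, follow the arrows backwards instead.

### Vanishing over $\mathbb Z$

Suppose $a$ is not rising. We have just shown that $c(\xi_\Gamma)$ has finite order.

First let $e\ne0$. Then $c_1(\xi_\Gamma)$ is torsion. We show that $\widehat{HF}(-V;\mathbb Z)$ is free in torsion Spin$^c$ structures, using the mapping cone of [OS3, §§6, 10].

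There $-V$ is a surgery on a connected sum of the genus $g$ Borromean knot with cores of lens spaces. The knot complexes are $\Lambda^*\mathbb Z^{2g}\otimes\mathbb Z[U^{\pm1}]$, with zero differential. Up to shifts, both the Maslov and the Alexander grading of $\Lambda^i$ equal $i$.

So each $\widehat A$ and each $\widehat B$ is a copy of $\bigoplus_i\Lambda^i$. On $\Lambda^i$, the map $v$ is zero or the identity. For grading reasons, $h$ is zero or an isomorphism onto $\Lambda^{2g-i}$. Since $e\ne0$, the diagram of the cone contains no cycle. It is therefore a direct sum of linear zigzags of isomorphisms, and its homology is free.

Now let $e=0$. Add a cone point with $r=1/N$, where $N$ is large. Put it in $B_+$ if the rising condition fails on the positive side, and in $B_-$ otherwise. The failure persists, and now $e\neq0$, so the new invariant vanishes.

The new structure arises from $\xi_\Gamma$ by Legendrian surgery on a fibre over $\Gamma$, stabilized $N-1$ times with one sign. Indeed, these two surgeries give the two universally tight structures on the new solid torus. By (F2), $c(\xi_\Gamma)=0$.

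### Non-vanishing

Suppose $a$ is rising. It suffices to work over $\mathbb F$. By Lemma 9, it is enough to find a linear map $\Psi$ on $S_\infty(M^\circ)$ such that
$$\Psi(x^\circ)\neq0,\qquad \Psi\circ(\sigma_++\sigma_-)=0\ \text{ on }S_{e_0-1}(M^\circ).$$

We complete $M$ to a double. Let $\overline M$ be the product of the following pieces:

- for each $i$, a cone point $1-r_i$ on the side opposite to that of $r_i$;
- $|g_+-g_-|$ handles on the side of smaller genus.

Its contact class extends to a sequence $\bar x_k$, whose total weight after $k$ steps is $k(n+e_0)-a(k)$. Put
$$\Psi_k(y)=\Phi_{-n}(y*\bar x_k).$$
Then $\Psi_0(x^\circ)\ne0$ by Lemma 4. On $S_{e_0-1}(M^\circ)$, Lemmas 7 and 8 give
$$\begin{aligned}\Psi_k\sigma_+&=\Psi_{k+1}\sigma_-&&\text{if }a(k+1)=a(k),\\ \Psi_k\sigma_+&=\Psi_{k+1}\sigma_-=0&&\text{if }a(k+1)>a(k).\end{aligned}\tag{7}$$

Let $\lambda=\lambda_{e_0}$, and let $\pi_k$ be the projection onto the Spin$^c$ summand $\mathfrak s(x^\circ)+k\lambda$.

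We need one observation. Suppose $k\ne0$ and $k\lambda=0$ in $H_1(M)$. Then $e=0$, and $k$ is divisible by the denominator of every $r_i$. If also $a(k)=0$, then $k$ is even or $g_+=g_-$. In that case both $a$ and the sequence $(\bar x_j)$ have period $k$.

*Case 1: $a\not\equiv0$.* Let $[k_-,k_+]$ be the maximal interval containing $0$ on which $a$ vanishes. It is finite, because $a(k)-ke$ is periodic. Put
$$\Psi=\sum_{k=k_-}^{k_+}\Psi_k\pi_k.$$
By (2) and the first line of (7), the sum $\Psi(\sigma_++\sigma_-)$ telescopes. Since $a$ is rising, its two end terms vanish by the second line of (7). By the observation, $k\lambda\ne0$ for every nonzero $k$ in the interval. So $\Psi(x^\circ)=\Psi_0(x^\circ)\ne0$.

*Case 2: $a\equiv0$.* Then $e=0$, and $\lambda$ has some finite order $N$. By the observation, $\Psi_N=\Psi_0$. Put $\Psi=\sum_{k=0}^{N-1}\Psi_k\pi_k$. The sum now telescopes cyclically, and again $\Psi(x^\circ)\neq0$. ∎

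## 6. Proof of Theorem 3

Existence of transverse contact structures is well understood [LM]. We need the following explicit form.

**Lemma 11.** *Suppose that $ke_0+\sum\lfloor kr_i\rfloor\le2g-2$ for some $k\ge1$. Then $V$ has a contact structure transverse to the fibres. It can be chosen invariant and rotationally symmetric near every exceptional fibre $r=p/q$ with $kp\not\equiv-1\pmod q$.*

*Proof.* View $V$ as the circle bundle of an orbifold line bundle $\mathcal N$, and let $K$ be the cotangent line bundle of $B$. The bundle $K\otimes\mathcal N^{-k}$ has local invariants $(-1-kp)\bmod q$ and background degree
$$2g-2-ke_0-\sum\lfloor kr_i\rfloor\ge0.$$
So it has a smooth section $\tau$ with finitely many zeros, all of positive order, and these include the stated cone points.

Choose a connection form $\eta$ on $V$ that is rotationally symmetric near the zeros, with $\eta\wedge d\eta>0$ there. Take $\tau$ holomorphic near its zeros.

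The section is an equivariant map $V\to T^*B$ of fibre degree $k$. Let $\beta$ be the pull-back of the Liouville form. Then $\beta$ vanishes on the fibres, and $\beta\wedge d\beta>0$ away from the zeros. Near the zeros, holomorphicity gives $\eta\wedge d\beta=0$. Hence
$$(\eta+t\beta)\wedge d(\eta+t\beta)=\eta\wedge d\eta+t\,\eta\wedge d\beta+t^2\beta\wedge d\beta$$
is positive for large $t$.

Near a zero we have $\beta=O(\rho)$, where $\rho$ is the radius. Replace $\beta$ by $\chi(\rho)\beta$, where the cut-off $\chi$ vanishes near $0$ and $\rho|\chi'|$ is small. The form remains contact, and equals $\eta$ near that fibre. ∎

**Lemma 12.** *Let $\Gamma$ be essential, and let $Z\subset(V,\xi_\Gamma)$ be a $2\pi$-layer. After an isotopy, $Z$ is fibred and the structure on it is invariant. Let $Z_0\subset Z$ be the $\pi$-layer between two consecutive tori of Legendrian fibres. Then the structure is isotopic rel $Z_0$ to an invariant one.*

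*Proof.* The layer is incompressible, since otherwise a closed leaf on one of its tori would bound an overtwisted disc. So it is isotopic to a vertical or a horizontal layer.

If it were horizontal, $V$ would be covered by $T^3$. There all incompressible pre-Lagrangian tori are isotopic [Gi1], and those over $\Gamma$ are vertical. So $Z$ is vertical. We isotope it so that the circle action on it is part of its torus action.

The rest is the proof of [M, Theorem 9(2)], carried out rel $Z_0$. Cut the base of $V\setminus Z_0$ along arcs into discs with at most one cone point. The annuli over these arcs are bounded by Legendrian fibres of twisting zero. Make them convex rel boundary. Their dividing curves are closed, and tightness makes them vertical. By Giroux flexibility, we may make the structure invariant near these annuli.

The remaining solid tori are $\pi_1$-injective, and hence universally tight. If the boundary of one contains a Legendrian fibre, the classification on solid tori makes it invariant rel boundary, as in [M]. Otherwise it has a collar of pre-Lagrangian tori of varying slope. Universal tightness then forces all its basic slices to have the sign of those in the collar. So it is rotationally symmetric, and hence invariant. ∎

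*Proof of Theorem 3.* By Lemma 12 and (P2), torsion forces $\Gamma$ to have two parallel components. In view of Lemma 5(ii), it remains to treat the case where $\Gamma$ consists of two copies of a curve $C$. Let $T$ be the torus over $C$.

**Producing torsion.** Cut $V$ along $T$, and fill both new boundary tori along the same non-vertical slope. We apply Lemma 11 to the result.

- If $C$ is nonseparating, the result has genus $g-1$ and two new fibres with unnormalized invariants $x$ and $-x$, where $x\notin\mathbb Z$. Lemma 11 applies with $k=1$ when $e_0\le2g-3$.
- If $C$ separates, let $M_i$ be the piece over $B_i$, framed so that $e(M_i)=\sum_{j\in B_i}r_j$. The result is $M_1(x)\sqcup M_2(e_0-x)$. If $e_0<s(B_1)+s(B_2)$, then Lemma 11 applies to both components, with fixed values of $k$, for all rational $x$ in some open interval.

In either case choose $x$ with large denominator, and with the relevant numbers $kx$ bounded away from $\mathbb Z$. Then the congruence condition of Lemma 11 holds at the new cores.

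Take the contact fibre sum along the two cores. This gives a transverse structure on $V$ that is invariant near $T$. Insert an invariant $2\pi$-layer along $T$. By (P2) the result is $\xi_\Gamma$, which therefore has torsion.

**Excluding torsion when $C$ is nonseparating.** Let $B_-$ be the annulus. Then
$$a_\Gamma(k)=ke_0+\sum\lfloor kr_i\rfloor-(2g-2)\epsilon_k.$$
If $e_0\ge2g-2$, this is $\ge0$ for $k>0$ and $\le0$ for $k<0$. So $c(\xi_\Gamma)\ne0$ by Theorem 2, and (F2) excludes torsion.

**Excluding torsion when $C$ separates.** Suppose there is a $2\pi$-layer. It extends slightly at both ends, so we may assume that its boundary slope is non-vertical.

Apply Lemma 12. By (P2), the new dividing set consists of just the two curves under $\partial Z_0$, and these are isotopic to $C$. Let $x$ be the boundary slope of the $2\pi$-layer in the coordinates of $M_1$. In those of $M_2$ it is $e_0-x$.

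Every slope $y$ near $x$ occurs on a torus $T_y\subset Z_0$. It occurs again on a pre-Lagrangian torus on the $M_1$ side of $Z_0$. Take $y$ rational and non-integral. Cut along $T_y$, keep the $M_1$ side, and collapse the leaves of $T_y$.

This gives an invariant structure on $M_1(y)$. It is overtwisted, because the second torus is foliated by meridians. Its dividing set is one circle around the new cone point. Up to coorientation, its function is
$$a(k)=\sum_{i\in B_1}\lfloor kr_i\rfloor+\lceil ky\rceil-2g_1\epsilon_k,$$
where $B_1$ has genus $g_1$ and $n_1$ cone points.

If $y>s(B_1)$, then $a(k)\ge0$ for all $k>0$, and $a(-1)\le1-n_1-4g_1<0$. Theorem 2 would then make the structure tight. So $y\le s(B_1)$ for all such $y$, and hence $x<s(B_1)$.

In the same way $e_0-x<s(B_2)$. Therefore $e_0<s(B_1)+s(B_2)$. ∎

## 7. Proof of Theorem 1

**Lemma 13.** *If $V$ is not flat and $\xi$ is transverse to the fibres, then $c(\xi)\ne0$ over $\mathbb Z$.*

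*Proof.* The disc orbibundle over $B$, with its singularities resolved, is a weak filling of $\xi$ (compare [LM]). The class $[\omega]|_V$ is pulled back from $B$. By [OS2, Theorem 4.2], the invariant with coefficients in $\mathbb Z[\mathbb R]$ twisted by this class is nonzero.

If $e\ne0$, then $[\omega]|_V=0$. If $e=0$, then $\chi^{\rm orb}(B)\ne0$, and $c_1(\xi)$ is the pull-back of $c_1(TB)$. In both cases $[\omega]|_V$ is a real multiple of $c_1(\xi)$.

So there is a constant $\kappa$ such that the $\omega$-weight of every periodic domain is $\kappa$ times its Maslov index. Rescale the generators by powers of the formal variable $T$. The twisted differential then becomes $T^\kappa$ times the untwisted one. The contact class is represented by a single generator, so it is nonzero in the untwisted group as well. ∎

Suppose that $\Gamma$ is essential and $\xi_\Gamma$ is undetected. Apply powers of a Dehn twist along a curve that meets $\Gamma$ essentially. By (P2), this gives infinitely many isotopy classes of undetected structures.

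Conversely, tight lens spaces are Stein fillable. So by (P1) and Lemma 13, every undetected structure on a non-flat $V$ is some $\xi_\Gamma$ with $\Gamma$ essential. It remains to apply Theorems 2 and 3.

**Case $2g+n\ge5$.** Call a punctured torus, or a disc with two cone points, a *block*. The base contains two disjoint blocks whose complement has genus or a cone point. Their boundaries form an essential dividing set with three regions and no parallel components. So $\xi_\Gamma$ is undetected.

For the twisted statement, apply Proposition 6 to the following choices.

- If $n\ge2$, take one of the two blocks to be a disc, and let $R$ be that disc.
- If $n=1$ and $g\ge3$, cut $B$ into a chain of four regions. These are a punctured torus, an annulus $R$ containing the cone point, a twice-punctured torus, and a surface of genus $g-2$.
- If $n=0$ and $g\ge4$, take a pair of pants $R$. Attach punctured tori to two of its boundary curves. To the third attach a twice-punctured torus, followed by a surface of genus $g-3$.

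**Case $(g,n)=(2,0)$.** If $\Gamma$ has no parallel components, it has two regions of Euler characteristic $-1$, and they have equal genus. So $a_\Gamma(k)=ke_0$, and $\xi_\Gamma$ is undetected exactly when $e_0<0$.

A torsion-free $\xi_\Gamma$ with parallel components requires $e_0\ge2$. When $e_0\ge2$, two parallel separating curves give an undetected structure.

**Case $(g,n)=(1,2)$.** Let $C$ bound a disc containing both cone points. For $\Gamma=C$, with $B_+$ the disc,
$$a_\Gamma(k)=ke_0+\lfloor kr_1\rfloor+\lfloor kr_2\rfloor+2\epsilon_k.$$
If $e_0<0$, then $a_\Gamma(-1)=-e_0>0$, so $\xi_C$ is undetected. Two copies of $C$ give an undetected structure exactly when $e_0\ge1+s(r_1,r_2)$. This means that $e_0\ge1$, or that $e_0=0$ and $r_1+r_2\ge1$.

Now let $e_0=0$ and $r_1+r_2<1$. By Theorem 3 and an Euler characteristic count, a torsion-free $\xi_\Gamma$ has two regions. If $g_+=g_-=0$, then $ka_\Gamma(k)\ge0$ for all $k$, so $a_\Gamma$ is rising. Otherwise $\Gamma$ is a curve $C$ as above. Then $a_\Gamma(1)=2$, $a_\Gamma(-1)=0$ and $a_\Gamma(-2)<0$, so $a_\Gamma$ is again rising.

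**Case $(g,n)=(0,4)$.** An essential $\Gamma$ consists of parallel copies of a curve that splits the cone points into two pairs. One copy is torsion-free, and gives the second alternative in (d). Two copies have $c=0$, and give the first alternative. Three or more copies have torsion.

The first alternative holds if $e_0\ge0$. The second holds if $e_0\le-3$, because $a_\Gamma(1)=e_0+2$.

**Case $g=1$, $n\le1$.** All components of an essential $\Gamma$ are parallel and nonseparating. If $\xi_\Gamma$ is torsion-free, there are two of them and $e_0\ge0$. Then $a_\Gamma$ is rising.

**Case $g=0$, $n\le3$.** There is no essential dividing set.

**Flat manifolds.** The manifold $M(0;-2;\frac12,\frac12,\frac12,\frac12)$ satisfies (d), and the construction above applies to it. On $T^3$, all tight torsion-free structures are Stein fillable. The remaining flat manifolds have $(g,n)=(0,3)$. They are torus bundles with monodromy of order $3$, $4$ or $6$, and carry only finitely many isotopy classes of tight torsion-free structures [Gi1, Ho]. ∎
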